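\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\inte}{int}

\title[Inradius, diameter, and circumradius in constant curvature]{Inradius, diameter, and circumradius in spaces of constant curvature: a complete system of inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all triples of inradius, diameter, and circumradius of convex bodies in hyperbolic, Euclidean, and spherical space of any dimension, where on the sphere the diameter is at most $\pi/2$. The underlying sharp lower bound for the inradius is proved for convex hulls of compact sets with no restriction on the diameter. The main tool is a quasiconcavity property of the inradius of hyperbolic simplices with a common facet.
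\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge2$, and let $\M^n$ be the $n$-dimensional hyperbolic, Euclidean, or spherical space, of curvature $\kappa=-1$, $0$, or $1$. In these three cases we write
\[
\sn t:=\sinh t,\ t,\ \sin t\qquad\text{and}\qquad \cs t:=\cosh t,\ 1,\ \cos t .
\]
Subsets of the sphere are always assumed to lie in an open hemisphere. A \emph{convex body} is a compact convex set with at least two points. For a compact set $X$, the \emph{circumradius} $R(X)$ is the least radius of a ball containing $X$, the \emph{inradius} $r(X)$ is the largest radius of a ball contained in $X$, and the \emph{diameter} $D(X)$ is the largest distance between two of its points.

A system of valid inequalities for these functionals is \emph{complete} if every triple $(r,D,R)$ that satisfies it belongs to a convex body. Brandenberg, Gonz\'alez Merino, and Runge \cite[Thm.~1.1]{BGR25} found such a system for Euclidean $3$-space. Our aim is to do so for every curvature and every dimension. Following \cite{BGR25}, we call a simplex \emph{isosceles} if at most one of its edges is shorter than the longest. We abbreviate
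\begin{equation}\label{eq:s}
L:=2\sn^2\frac D2,\qquad \frac1s:=1-\frac{\sn^2R}{L},\qquad \omega:=\frac{\cs D}{s\cs^2R}.
\end{equation}
A regular $k$-simplex with edge length $D$ and circumradius $R$ has $s=k+1$.

\begin{theorem}\label{thm:main}
Let $K\subset\M^n$ be a convex body with inradius $r$, diameter $D$, and circumradius $R$, where $D\le\pi/2$ if $\kappa=1$. Then
\begin{equation}\label{eq:known}
2R\ge D,\qquad \sqrt{2n}\,\sn\frac D2\ge\sqrt{n+1}\,\sn R,\qquad D\ge r+R,\qquad r\ge0,
\end{equation}
and if $s>n$, then
\begin{equation}\label{eq:new}
\sn r\ \ge\ \left(\frac{\cs D}{L}\bigl(2\alpha+(n-1)\gamma\bigr)^2+\kappa\Bigl(n+\frac1{s-n}-\omega s\Bigr)\right)^{-1/2},
\end{equation}
where
\[
\alpha:=\frac{s-n+1}2\sqrt{\frac1{s-n}-\omega}\qquad\text{and}\qquad\gamma:=\sqrt{1-\omega}.
\]
Equality holds in \eqref{eq:new} exactly for isosceles $n$-simplices. The system \eqref{eq:known}, \eqref{eq:new} is complete: every triple with $D>0$ (and $D\le\pi/2$ if $\kappa=1$) that satisfies it belongs to a convex body in $\M^n$.
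\end{theorem}

The inequalities \eqref{eq:known} are classical. The first two say that $2\le s\le n+1$. The second is Jung's theorem \cite{Jung}, whose curved versions can be found in Dekster \cite{De95}. For the third see \cite{BS}. The new parts are \eqref{eq:new} and the completeness. To our knowledge, no complete system was known for $\kappa\ne0$, even in the plane. For $\kappa=0$, inequality \eqref{eq:new} reads
\[
r\ge\frac{D^2\sqrt{2nR^2-(n-1)D^2}}{2(n-1)R\sqrt{2nR^2-(n-1)D^2}+\sqrt{2n}\,\bigl(2(n-1)R^2-(n-2)D^2\bigr)} .
\]
This is Santal\'o's inequality \cite{Santalo} for $n=2$ and the inequality of \cite{BGR25} for $n=3$.

The study of complete systems goes back to Blaschke \cite{Blaschke} and Santal\'o \cite{Santalo}, and the set of attained triples is called a Blaschke--Santal\'o diagram. Curved spaces have no dilatations, so their diagrams are solids that cannot be normalized to planar regions. In Euclidean $n$-space, Dekster \cite{De85} gave a lower bound for the inradius and asked for the best one. The Euclidean case $n\ge4$ is listed as unknown in \cite{BGR26}, where normed spaces are studied, and its relevance to successive radii is explained in \cite{GMR}.

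Dekster works with compact sets and their convex hulls. In that setting we need no restriction on the spherical diameter. For $n<s\le n+1$, let $I(D,R)$ be the isosceles $n$-simplex with longest edge $D$ and circumradius $R$, which is constructed in Section~\ref{sec:technical}.

\begin{theorem}\label{thm:sets}
Let $X\subset\M^n$ be compact with diameter $D>0$ and circumradius $R$. If $s>n$, then
\[
r(\conv X)\ge r(I(D,R)),
\]
with equality for the vertex set of $I(D,R)$. If $s\le n$, some compact set with the same diameter and circumradius lies in a hyperplane. Thus the least possible value of $r(\conv X)$ is determined for all $D$ and $R$.
\end{theorem}

On the sphere, passing to the convex hull may increase a diameter larger than $\pi/2$. We do not determine the diagram of convex bodies in that range. Remark~\ref{rem:obtuse} shows that, for $n\ge3$, Theorem~\ref{thm:main} becomes false if $\pi/2$ is replaced by any larger number.

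Our plan for $\kappa\le0$ is the one used in \cite{BGR25} for tetrahedra: move one vertex at a time on the circumsphere, and then compare simplices whose short edges are disjoint. There, the first step rests on the quasiconcavity of the inradius when a vertex moves along a segment. This property fails in hyperbolic space (Remark~\ref{rem:fails}), and we replace it by the following one.

\begin{theorem}\label{thm:quasi}
Let $\kappa=-1$, let $v^1,\dots,v^n\in\M^n$ span a hyperplane $H$, and let $H^+$ be an open half-space bounded by $H$. For $w\in H^+$ put
\[
S_w:=\conv\{w,v^1,\dots,v^n\}\qquad\text{and}\qquad c(w):=\bigl(\cosh d(w,v^j)\bigr)_{j=1}^n\in\R^n .
\]
If $w,w^1,\dots,w^k\in H^+$ and $c(w)\in\conv\{c(w^1),\dots,c(w^k)\}$, then
\[
r(S_w)\ge\min_j r(S_{w^j}).
\]
\end{theorem}

The spherical case is then deduced from the Euclidean one by a convexity argument.

Section~\ref{sec:technical} fixes the notation and expresses the inradius of a simplex through its edge lengths. Section~\ref{sec:quasi} contains the proof of Theorem~\ref{thm:quasi}, and Section~\ref{sec:main} those of Theorems~\ref{thm:main} and~\ref{thm:sets}. One computation is deferred to the Appendix.

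\section{Technical results and definitions}\label{sec:technical}

We write $[n]:=\{1,\dots,n\}$, $\one$ for the all-ones vector, and $\pos$ for the positive hull. Inequalities between vectors are meant entrywise. For $v=(v_0,\bar v)$ and $w=(w_0,\bar w)$ in $\R\times\R^n$ let $\langle v,w\rangle:=v_0w_0+\kappa\,\bar v^\top\bar w$. We use the model
\[
\M^n=\{v:\langle v,v\rangle=1\},\qquad\text{with $v_0>0$ if $\kappa\le0$}.
\]
Then $\langle v,w\rangle=\cs d(v,w)$, and for $\kappa=0$ the distance is $\|\bar v-\bar w\|$. The convex hull of $X$ is $\pos(X)\cap\M^n$. The ball with center $z$ and radius $\rho$ is $B(z,\rho)$, and $o:=(1,0)$.

For a linear form $\ell(v)=tv_0+f^\top\bar v$ put $\nu(\ell):=\kappa t^2+\|f\|^2$. If $\ell\ne0$ vanishes at a point of $\M^n$, then $\nu(\ell)>0$, the zero set of $\ell$ is a hyperplane, and $\ell(v)/\sqrt{\nu(\ell)}$ is $\sn$ of the signed distance from $v$ to this hyperplane.

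For an $n$-simplex $S=\conv\{v^0,\dots,v^n\}$, let $\ell_0,\dots,\ell_n$ be the basis dual to $v^0,\dots,v^n$, and put
\[
g_i:=\sqrt{\nu(\ell_i)},\qquad Q(a):=\sum_{i,j=0}^na_ia_j\cs d(v^i,v^j).
\]
Formulas of the following type are well known (cf.\ \cite{Jacquemet}). The last assertion is the analog of \cite[Lem.~3.4]{BGR25}.

\begin{proposition}\label{prop:inradius}
We have $1/\sn^2r(S)=\min_{a\ge g}Q(a)$. If $\cs d(v^i,v^j)\ge0$ for all $i,j$, then $a=g$ is the only minimizer, and $r(K)>r(S)$ for every convex body $K\supsetneq S$.
\end{proposition}

\begin{proof}
The interior points of $S$ are the points $Q(a)^{-1/2}\sum_ia_iv^i$ with all $a_i>0$. For such a point, $\sn$ of the distance to the $i$-th facet hyperplane is $a_i/(g_i\sqrt{Q(a)})$. The formula follows by homogeneity.

Under the additional assumption, $Q$ is strictly increasing in each $a_i$, so $g$ is the only minimizer. Hence the inball touches all facets, and being smooth, it does so at relative interior points. A point of $K\setminus S$ lies strictly beyond some facet, say the $i$-th, so the touching point on this facet is interior to $K$. Decreasing $a_i$ slightly decreases $Q$, and thus moves the center away from all other facet hyperplanes. A slightly larger ball around the new center leaves $S$ only near that touching point, and so it lies in $K$.
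\end{proof}

From now on let $D,R>0$, with $D<\pi$ and $R<\pi/2$ if $\kappa=1$. The points of $\bd B(o,R)$ are $v(p):=(\cs R,\,p\sn R)$ with $p\in\R^n$, $\|p\|=1$. We recall the standard description of the circumball.

\begin{proposition}\label{prop:opt}
Let $X\subset B(o,R)$ be compact. Then $R(X)=R$ if and only if there are $k\le n+1$ unit vectors $p^i$ with $v(p^i)\in X$ whose convex hull contains $0$.
\end{proposition}

Indeed, if there are no such vectors, then by Carath\'eodory's theorem and separation the center can be moved closer to all touching points. If there are, then every point $z$ has $\bar z^\top p^i\le0$ for some $i$, and hence $d(z,v(p^i))\ge R$.

For $p,q\in\R^n$ define
\[
\beta(p,q):=\frac1s+\Bigl(1-\frac1s\Bigr)p^\top q .
\]
If $p,q$ are unit vectors and $d=d(v(p),v(q))$, then $2\sn^2(d/2)=(1-p^\top q)\sn^2R$. Therefore
\begin{equation}\label{eq:beta}
\beta(p,q)=1-\frac{2\sn^2(d/2)}L\qquad\text{and}\qquad\cs d=\cs D+\kappa L\,\beta(p,q).
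\end{equation}
In particular, $d\le D$ if and only if $\beta(p,q)\ge0$. If $q=\sum_i\mu_ip^i$ is a convex combination of $k$ unit vectors with $\beta(p^i,p^j)\ge0$ for all $i,j$, then
\begin{equation}\label{eq:jung}
\frac1s+\Bigl(1-\frac1s\Bigr)\|q\|^2=\sum_{i,j}\mu_i\mu_j\beta(p^i,p^j)\ge\sum_i\mu_i^2\ge\frac1k .
\end{equation}
For $q=0$ this gives $0<s\le k$, which is Jung's theorem.

Now let $n<s\le n+1$. We call $S=\conv\{v(p^0),\dots,v(p^n)\}$ \emph{admissible} if $0\in\conv\{p^0,\dots,p^n\}$ and the matrix
\[
A:=\bigl(\beta(p^i,p^j)\bigr)_{i,j=0}^n
\]
has nonnegative entries. An edge is \emph{short} if $A_{ij}>0$, that is, if its length is less than $D$. By \eqref{eq:jung}, no $n$ of the $p^i$ contain $0$ in their convex hull. Thus the $p^i$ are affinely independent and $0$ is interior to their convex hull. Let $\lambda_i$ be the barycentric coordinates of $0$ and put $x:=s\lambda$. Then $A$ is positive definite with unit diagonal, and
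\begin{equation}\label{eq:x}
Ax=\one,\qquad\one^\top x=s,\qquad0<x_i\le1 .
\end{equation}

Conversely, every positive definite matrix $A$ with unit diagonal and nonnegative entries for which \eqref{eq:x} has a solution belongs to an admissible simplex. To see this, note that $A-\one\one^\top/s$ annihilates $x$, and is positive semidefinite because $(\one^\top a)^2=(x^\top Aa)^2\le s\,a^\top Aa$. So it is $1-1/s$ times the Gram matrix of unit vectors $p^i\in\R^n$ with $\sum_ix_ip^i=0$.

\begin{lemma}\label{lem:formula}
Let $S$ be admissible, and put $\zeta_i:=(A^{-1})_{ii}/x_i^2$ and $h_i:=x_i\sqrt{\zeta_i-\omega}$. Then $h=\sqrt L\,g$, and
\begin{equation}\label{eq:formula}
\frac L{\sn^2r(S)}=\min_{a\ge h}Q(a),\qquad Q(a)=\cs D\,(\one^\top a)^2+\kappa L\,a^\top Aa .
\end{equation}
Moreover, $1\le\zeta_i\le1/(s-n)$ for all $i$.
\end{lemma}

\begin{proof}
Let $\lambda_i+f_i^\top q$ be the $i$-th barycentric coordinate of $q\in\R^n$ with respect to $p^0,\dots,p^n$. The matrix $A$ is the Gram matrix of the vectors $(s^{-1/2},(1-1/s)^{1/2}p^i)$, whose dual basis consists of the vectors $(s^{1/2}\lambda_i,(1-1/s)^{-1/2}f_i)$. Hence
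\begin{equation}\label{eq:fi}
\frac{\|f_i\|^2}{1-1/s}=x_i^2\Bigl(\zeta_i-\frac1s\Bigr).
\end{equation}
We have $\ell_i(v)=\lambda_iv_0/\cs R+f_i^\top\bar v/\sn R$ and $\sn^2R=L(1-1/s)$. Also $s\cs^2R=s\cs D+\kappa L$, which gives
\begin{equation}\label{eq:omega}
\omega=\frac1s-\frac{\kappa L}{s^2\cs^2R}.
\end{equation}
It follows that $Lg_i^2=x_i^2(\zeta_i-\omega)$. Now \eqref{eq:formula} is a consequence of Proposition~\ref{prop:inradius} and \eqref{eq:beta}.

The lower bound for $\zeta_i$ follows from $(A^{-1})_{ii}\ge1/A_{ii}=1\ge x_i^2$. By \eqref{eq:jung}, every boundary point $q$ of $\conv\{p^0,\dots,p^n\}$ satisfies $(1-1/s)\|q\|^2\ge1/n-1/s$. This simplex therefore contains the corresponding ball around $0$. In particular, the distance $\lambda_i/\|f_i\|$ from $0$ to its $i$-th facet hyperplane obeys the same bound as $\|q\|$. By \eqref{eq:fi}, this means
\[
\zeta_i-\frac1s\le\frac{n}{s(s-n)}=\frac1{s-n}-\frac1s .\qedhere
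\]
\end{proof}

Suppose that no two short edges of $S$ share a vertex. Then $A$ is block diagonal. A short edge with entry $A_{ij}\in(0,1)$ gives
\begin{equation}\label{eq:block}
x_i=x_j=\frac1{1+A_{ij}}\in\Bigl(\frac12,1\Bigr),\qquad\zeta_i=\zeta_j=\frac1{2x_i-1},
\end{equation}
and a vertex on no short edge has $x_i=\zeta_i=1$.

In particular, up to congruence there is exactly one admissible simplex with at most one short edge. This is $I=I(D,R)$. With $\xi:=(s-n+1)/2$, its data are
\[
x=(\xi,\xi,1,\dots,1),\qquad\zeta=\Bigl(\frac1{s-n},\frac1{s-n},1,\dots,1\Bigr),\qquad h=(\alpha,\alpha,\gamma,\dots,\gamma).
\]
Here $h^\top Ah=2\alpha^2/\xi+(n-1)\gamma^2=n+1/(s-n)-\omega s$. Thus, if $\cs D\ge0$, the right-hand side of \eqref{eq:new} equals $\sn r(I)$. As $s$ runs through $(n,n+1]$, the exceptional edge takes every length in $(0,D]$. So for $\cs D\ge0$, every isosceles $n$-simplex with longest edge $D$ arises in this way.

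\section{Quasiconcavity of the inradius of hyperbolic simplices}\label{sec:quasi}

In Euclidean space we use the following special case of \cite[Thm.~1.2]{BGR25}, stated in the notation of Theorem~\ref{thm:quasi}.

\begin{proposition}\label{prop:euclid}
Let $\kappa=0$ and $w^1,\dots,w^k\in H^+$. If $w\in\conv\{w^1,\dots,w^k\}$, then $r(S_w)\ge\min_jr(S_{w^j})$.
\end{proposition}

\begin{remark}\label{rem:fails}
The same statement is false for $\kappa=-1$. In the hyperbolic plane, take four distinct ideal points $v^1,v^2,w^1,w^2$, with $w^1,w^2$ on the same side of the line $v^1v^2$. Let $w$ be a point of the line $w^1w^2$. The ideal triangles $S_{w^1}$ and $S_{w^2}$ have inradius $\log\sqrt3$, whereas $S_w$ is not ideal and has a smaller inradius. This persists when the four ideal points are replaced by sufficiently remote points of the two lines.
\end{remark}

To prove Theorem~\ref{thm:quasi}, we reparametrize a segment in the coordinates $c(w)$ so that every term of $Q(g)$ becomes convex.

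\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
Let $e$ be the last coordinate vector and $e^*$ the last coordinate function. We may assume $H^+=\{v\in\M^n:e^*(v)>0\}$. Write $w=u+\eta e$ with $e^*(u)=0$ and $\eta>0$. Then $\eta^2=\langle u,u\rangle-1$, and $u$ ranges over the convex set
\[
\{u:e^*(u)=0,\ u_0>0,\ \langle u,u\rangle>1\}.
\]
The vector $c(w)=(\langle u,v^j\rangle)_j$ is an injective linear function of $u$. It therefore suffices to show that $F:=1/\sinh^2r(S_w)$ attains its maximum at an endpoint when $u=u(t)$ runs affinely through a segment.

Primes denote derivatives with respect to $t$. We have $w''=\eta''e$. Differentiating $\langle w,w\rangle=1$ twice shows that the tangent vector $w'$ has squared length
\[
|w'|^2=-\langle w',w'\rangle=\langle w,w''\rangle=-\eta\eta''.
\]
Put $T:=\eta^2|w'|^2=-\eta^3\eta''\ge0$. Introduce a new parameter $\theta$ by $d/d\theta=\eta^2\,d/dt$, and denote derivatives with respect to $\theta$ by dots. If $m(t)$ is affine and $\phi=m/\eta$, then
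\begin{equation}\label{eq:ode}
\dot\phi=m'\eta-m\eta'\qquad\text{and}\qquad\ddot\phi=T\phi .
\end{equation}

This applies to $\phi=f(w)/\eta$ for every linear form $f$ with $f(e)=0$. For fixed $t$, the form $\ell:=f-\phi(t)e^*$ vanishes at $w(t)$, and we have $\nu(\ell)=\nu(f)+\phi^2$ and $\dot\phi=\eta\,\ell(w')$. Since $\ell$ vanishes at $w$, its restriction to the tangent space at $w$ has norm $\sqrt{\nu(\ell)}$. The Cauchy--Schwarz inequality in that space yields
\begin{equation}\label{eq:cs}
\dot\phi^2\le T\bigl(\nu(f)+\phi^2\bigr).
\end{equation}

For $j\in[n]$, let $f_j$ be the linear form with $f_j(v^l)=\delta_{jl}$ for $l\in[n]$ and $f_j(e)=0$. Since $n\ge2$, it vanishes at some $v^l$, so $\nu(f_j)>0$. Put
\[
\phi_j:=\frac{f_j(w)}\eta\qquad\text{and}\qquad\psi_j:=\frac{\langle w,v^j\rangle}\eta>0 .
\]
The basis dual to $w,v^1,\dots,v^n$ consists of $e^*/\eta$ and the forms $f_j-\phi_je^*$. Hence $g_0=1/\eta$ and $g_j^2=\nu(f_j)+\phi_j^2$, and Proposition~\ref{prop:inradius} gives
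\begin{equation}\label{eq:F}
F=g_0^2+2\sum_{j=1}^n\psi_jg_j+\sum_{j,l=1}^n\cosh d(v^j,v^l)\,g_jg_l .
\end{equation}

By \eqref{eq:ode}, the positive function $g_0$ is convex in $\theta$, and hence so is $g_0^2$. The form $\langle\,\cdot\,,v^j\rangle$ has $\nu=-1$. So \eqref{eq:ode} and \eqref{eq:cs} give $\dot\psi_j^2\le T\psi_j^2=\psi_j\ddot\psi_j$, which means that $\psi_j$ is log-convex. Finally, \eqref{eq:cs} gives $\dot\phi_j^2\le Tg_j^2$, so
\[
g_j^4\,\frac{d^2}{d\theta^2}\log g_j=\dot\phi_j^2\,(g_j^2-\phi_j^2)+\phi_j^2\,(Tg_j^2-\dot\phi_j^2)\ge0 ,
\]
and $g_j$ is log-convex as well. Products of log-convex functions are convex. Thus every term of \eqref{eq:F} is convex in $\theta$, and $F$ is maximal at an endpoint.
\end{proof}

\section{Proof of the main result}\label{sec:main}

In the next five lemmas, $D$ and $R$ are fixed with $n<s\le n+1$. We first find new positions for a vertex that lies on two short edges. Let $e^1,\dots,e^n$ be the standard basis of $\R^n$.

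\begin{lemma}\label{lem:corners}
Let $S$ be admissible, with at least two short edges at $v(p^0)$. For each $j\in[n]$ there is a unit vector $q^j$ such that replacing $p^0$ by $q^j$ gives an admissible simplex $S_j$, and
\[
\beta(q^j,p^l)=0\ \text{ for }l\in[n]\setminus\{j\},\qquad\beta_j:=\beta(q^j,p^j)\in(0,1).
\]
These vectors satisfy $\sum_{j=1}^nA_{0j}/\beta_j<1$.
\end{lemma}

\begin{proof}
The vectors $p^1,\dots,p^n$ are linearly independent, so $b(q):=(\beta(q,p^l))_{l\in[n]}$ is an affine bijection of $\R^n$. Consider the cones
\[
C:=\{q:b(q)\ge0\}\qquad\text{and}\qquad N:=\pos\{-p^1,\dots,-p^n\}.
\]
We claim that
\begin{equation}\label{eq:barrier}
\text{no $q\in C$ with $\|q\|\ge1$ lies in $\bd N$.}
\end{equation}
Otherwise $q/\|q\|\in C\cap\bd N$, because $0\in C$. Then $0$ is in the convex hull of $q/\|q\|$ and $n-1$ of the $p^l$, which contradicts \eqref{eq:jung} and $s>n$.

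For every $q$ we have $\sum_{l=0}^nx_l\beta(q,p^l)=1$. Therefore
\[
\Pi:=\{q\in C:q^\top p^0\ge1\}=\Bigl\{q:b(q)\ge0,\ \sum_{l=1}^nx_lb_l(q)\le1-x_0\Bigr\}.
\]
This is a simplex, with vertices given by $b=0$ and $b=t_je^j$, where $t_j:=(1-x_0)/x_j$. It contains $p^0\in\inte N$, and all its other points have norm greater than $1$. By \eqref{eq:barrier}, $\Pi\subset\inte N$.

Consider the ray $b=te^j$, $t\ge0$, which lies in $C$. It does not contain $p^0$, since $b(p^0)$ has two positive entries. So for $t\le t_j$ it stays in $\inte N$ and outside the unit ball. Its direction $f$ satisfies $f^\top p^j>0$ and $f^\top p^l=0$ for $l\in[n]\setminus\{j\}$. Hence $f^\top q\le0$ on $N$, and the ray eventually leaves $N$. By \eqref{eq:barrier}, it meets the unit sphere before reaching $\bd N$.

Let $q^j$ be the first point of the ray on the sphere. Its parameter is $\beta_j>t_j$. Since $q^j\in C\cap\inte N$, the simplex $S_j$ is admissible. Also $q^j\neq p^j$, so $\beta_j<1$. Finally, \eqref{eq:x} gives
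\[
\sum_{j=1}^n\frac{A_{0j}}{\beta_j}<\sum_{j=1}^n\frac{x_jA_{0j}}{1-x_0}=1 .\qedhere
\]
\end{proof}

Each $S_j$ has fewer short edges than $S$.

\begin{lemma}\label{lem:adjacent}
If $\kappa\le0$, then $r(S)>\min_jr(S_j)$ in the situation of Lemma~\ref{lem:corners}.
\end{lemma}

\begin{proof}
Put $v^i:=v(p^i)$ and $w^j:=v(q^j)$. The simplices $S$ and $S_j$ contain $o$ in their interiors. So $v^0$ and all $w^j$ lie on the same side of the hyperplane through $v^1,\dots,v^n$. With $b$ as in the previous proof, define
\[
\tilde b(v):=b(\bar v/R)\ \text{ if }\kappa=0,\qquad\tilde b(v):=\frac{\cosh D\cdot\one-c(v)}L\ \text{ if }\kappa=-1 .
\]
In both cases $\tilde b(v(p))=b(p)$ for unit vectors $p$, by \eqref{eq:beta}. Moreover, $\tilde b\ge0$ on $S$. For $\kappa=0$ this holds because $\tilde b$ is affine, and for $\kappa=-1$ because the balls $B(v^j,D)$ are convex.

The continuous function $\sum_j\tilde b_j/\beta_j$ is less than $1$ at $v^0$, and at least $1/\beta_1>1$ at $v^1$. So it equals $1$ at a point $w$ of the open segment between $v^0$ and $v^1$. Then
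\[
\tilde b(w)\in\conv\{\beta_1e^1,\dots,\beta_ne^n\}=\conv\{\tilde b(w^1),\dots,\tilde b(w^n)\}.
\]
Proposition~\ref{prop:euclid} or Theorem~\ref{thm:quasi} gives $r(S_w)\ge\min_jr(S_j)$. Since $S_w\subsetneq S$, Proposition~\ref{prop:inradius} gives $r(S)>r(S_w)$.
\end{proof}

Disjoint short edges are handled by a computation, which is carried out in the Appendix.

\begin{lemma}\label{lem:disjoint}
Let $\kappa\le0$, and let $S$ be admissible with at least two short edges, no two of which share a vertex. Then some admissible simplex has fewer short edges and a strictly smaller inradius.
\end{lemma}

Induction on the number of short edges, using Lemmas~\ref{lem:adjacent} and~\ref{lem:disjoint}, now proves the following.

\begin{lemma}\label{lem:nonpositive}
If $\kappa\le0$, every admissible simplex $S$ satisfies $r(S)\ge r(I)$, with equality only if $S$ is congruent to $I$.
\end{lemma}

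We next transfer this result to the sphere. The key is that $I$ realizes both ends of the range for $\zeta_i$ in Lemma~\ref{lem:formula}.

\begin{lemma}\label{lem:sphere}
If $\kappa=1$, every admissible simplex $S$ satisfies $r(S)\ge r(I)$. If $D\le\pi/2$, equality holds only if $S$ is congruent to $I$.
\end{lemma}

\begin{proof}
If $s=n+1$, then \eqref{eq:x} forces $x=\one$ and $A$ to be the identity, so there is nothing to prove. Let $s<n+1$ and put
\[
z_i:=\sqrt{\zeta_i-\frac1s},\qquad z_-:=\sqrt{1-\frac1s},\qquad z_+:=\sqrt{\frac1{s-n}-\frac1s}>z_- .
\]
Admissibility depends only on $s$ and the vectors $p^i$. Hence the same vectors define an admissible Euclidean simplex with the same $s$ and $A$. For $\kappa=0$ we have $\omega=1/s$, so Lemma~\ref{lem:nonpositive} and \eqref{eq:formula} give
\begin{equation}\label{eq:transfer}
\sum_ix_iz_i\le2\xi z_++(n-1)z_- ,
\end{equation}
with equality only if $S$ has at most one short edge.

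By Lemma~\ref{lem:formula}, $z_i=(1-\mu_i)z_-+\mu_iz_+$ with $\mu_i\in[0,1]$. Since $\sum_ix_i=2\xi+n-1$, inequality \eqref{eq:transfer} says that $\sum_ix_i\mu_i\le2\xi$. Choose $\mu_i'\in[\mu_i,1]$ such that
\[
\sum_ix_i\mu_i'=2\xi,\qquad\text{and hence}\qquad\sum_ix_i(1-\mu_i')=n-1 .
\]

We return to the sphere. By \eqref{eq:omega}, the function $\varphi(z):=\sqrt{z^2+1/s-\omega}$ is convex and strictly increasing on $[0,\infty)$, and $h_i=x_i\varphi(z_i)$. The form $Q$ is positive definite, so the minimizer in \eqref{eq:formula} for $I$ is unique and has the symmetries of $I$. It therefore equals $(\xi t_+,\xi t_+,t_-,\dots,t_-)$ with $t_\pm\ge\varphi(z_\pm)$, and
\begin{equation}\label{eq:valueI}
\frac L{\sin^2r(I)}=\cos D\,\bigl(2\xi t_++(n-1)t_-\bigr)^2+L\bigl(2\xi t_+^2+(n-1)t_-^2\bigr).
\end{equation}

Put $t_i:=(1-\mu_i')t_-+\mu_i't_+$ and $a_i:=x_it_i$. Then
\[
t_i\ge\varphi\bigl((1-\mu_i')z_-+\mu_i'z_+\bigr)\ge\varphi(z_i),
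\]
so $a\ge h$. Moreover, $\one^\top a=2\xi t_++(n-1)t_-$. Using $2t_it_j\le t_i^2+t_j^2$, $A_{ij}\ge0$, and $Ax=\one$, we obtain
\[
a^\top Aa\le\sum_{i,j}A_{ij}x_ix_jt_i^2=\sum_ix_it_i^2\le2\xi t_+^2+(n-1)t_-^2 .
\]
Thus $Q(a)$ is at most \eqref{eq:valueI}, whatever the sign of $\cos D$. By \eqref{eq:formula}, $r(S)\ge r(I)$.

If $S$ is not congruent to $I$, then \eqref{eq:transfer} is strict. So $\mu_i'>\mu_i$ for some $i$, and hence $a\ne h$. For $D\le\pi/2$, Proposition~\ref{prop:inradius} shows that $a$ is then not a minimizer, and $r(S)>r(I)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
We may assume $X\subset B(o,R)$. Proposition~\ref{prop:opt} and \eqref{eq:jung} give $0<s\le n+1$, and $D\le2R$ gives $s\ge2$.

If $s>n$, then by \eqref{eq:jung} Proposition~\ref{prop:opt} provides exactly $n+1$ points of $X$, and they span an admissible simplex $S$. Lemmas~\ref{lem:nonpositive} and~\ref{lem:sphere} yield
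\begin{equation}\label{eq:chain}
r(\conv X)\ge r(S)\ge r(I).
\end{equation}
The vertex set of $I$ has circumradius $R$ by Proposition~\ref{prop:opt}, and it has diameter $D$ because at most one edge is short.

If $s\le n$, choose the integer $k\le n-1$ with $k<s\le k+1$. For $k\ge2$, take the vertices of the isosceles $k$-simplex $I(D,R)$ in a $k$-dimensional subspace through $o$. For $k=1$ we have $D=2R$, and we take the endpoints of a diameter of $B(o,R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first and last inequalities in \eqref{eq:known} are clear, and the second is $s\le n+1$. For the third, let $B(z,r)\subset K$ and choose $v\in K$ with $d(v,z)\ge R$. Extending the segment from $v$ to $z$ by $r$ gives a segment in $K$ of length at least $R+r$.

Since $\cs D\ge0$, the right-hand side of \eqref{eq:new} is $\sn r(I)$. So \eqref{eq:new} follows from \eqref{eq:chain}, and isosceles $n$-simplices attain equality. Conversely, equality in \eqref{eq:chain} forces $K=S$ by Proposition~\ref{prop:inradius}, and $S$ is then isosceles by Lemmas~\ref{lem:nonpositive} and~\ref{lem:sphere}.

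To prove completeness, let $(r,D,R)$ satisfy the system. If $\kappa=1$, then $R\le D\le\pi/2$, and Jung's inequality gives $R<\pi/2$. In all cases $2\le s\le n+1$. Let $K_0$ be the simplex $I(D,R)$ if $s>n$, and the convex hull of the lower-dimensional set from the previous proof if $s\le n$. Then $o\in K_0\subset B(o,R)$ and $r(K_0)\le r$. Put
\[
K_t:=\conv\bigl(K_0\cup B(o,t)\bigr),\qquad0\le t\le D-R .
\]

Since $D-R\le R$, we have $K_t\subset B(o,R)$, and so $R(K_t)=R$. By the triangle inequality, the vertices of $K_0$ together with $B(o,t)$ form a set of diameter $D$. Balls of radius $D$ are convex (for $\kappa=1$, after intersecting with an open hemisphere), so taking the convex hull preserves this diameter. Hence $D(K_t)=D$. Finally, $r(K_t)$ is continuous in $t$, and
\[
r(K_0)\le r\le D-R\le r(K_{D-R}).
\]
Thus some $K_t$ has inradius $r$.
\end{proof}

\begin{remark}\label{rem:obtuse}
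Let $\kappa=1$, $n\ge3$, and $\pi/2<D<\arccos(-1/(n-1))$. The equation $s=n$ then defines a radius $R<\pi/2$, and the triple $(0,D,R)$ satisfies \eqref{eq:known}. However, no convex body has these parameters. Such a body would lie in a hyperplane, so Proposition~\ref{prop:opt} would apply with $k\le n$. Equality would then hold throughout \eqref{eq:jung}, giving $n\ge3$ points of the body at mutual distance $D$. The midpoint of two of them has distance
\[
\arccos\frac{\cos D}{\cos(D/2)}>D
\]
from a third, a contradiction. So for $n\ge3$ the range $D\le\pi/2$ in Theorem~\ref{thm:main} cannot be enlarged.
\end{remark}

\appendix
\section{}

\begin{proof}[Proof of Lemma~\ref{lem:disjoint}]
There are two disjoint edges, so $n\ge3$. Fix two short edges, and let $y_1,y_2\in(1/2,1)$ be the corresponding values of $x_i$ in \eqref{eq:block}. By \eqref{eq:x},
\[
2(1-y_1)+2(1-y_2)\le n+1-s<1,
\]
so $y_1+y_2>3/2$. We vary $y_1$ and $y_2$ with unit speed, keeping their sum and all other blocks of $A$ fixed, as long as $y_1,y_2\le1$. Both remain larger than $1/2$, and $\one^\top x$ does not change. By the converse to \eqref{eq:x} in Section~\ref{sec:technical}, all these matrices belong to admissible simplices. At both ends of the family one short edge disappears, and $S$ lies strictly between the ends. It therefore suffices to show that
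\[
\Phi:=\frac L{\cs D\,\sn^2r}
\]
is strictly convex along the family.

Put $\tau:=-\kappa L/\cs D=1-1/\cs D\in[0,1)$ and $\sigma:=1/\omega=s-\tau$. From $s>3$ and $s\ge2y_1+2y_2$ we get
\begin{equation}\label{eq:sigma}
\sigma>2,\qquad\sigma+1-2y_1>2y_2,\qquad\sigma+1-2y_2>2y_1 .
\end{equation}
By \eqref{eq:block}, the entries of $h$ at the two edges are $\chi_1:=\chi(y_1)$ and $\chi_2:=\chi(y_2)$, where
\[
\chi(y):=y\sqrt{\frac1{2y-1}-\frac1\sigma}=y\sqrt{\frac{\sigma+1-2y}{\sigma(2y-1)}} .
\]
The other entries of $h$ are constant. Let $W\ge0$ be their sum. Lemma~\ref{lem:formula} and Proposition~\ref{prop:inradius} give, up to additive constants,
\begin{align*}
\Phi&=(2\chi_1+2\chi_2+W)^2-2\tau\Bigl(\frac{\chi_1^2}{y_1}+\frac{\chi_2^2}{y_2}\Bigr)\\
&=8\chi_1\chi_2+\sum_{i=1}^2\Bigl(4W\chi_i+4(1-\tau)\chi_i^2+\frac{2\tau}\sigma\,y_i(\sigma+1-2y_i)\Bigr).
\end{align*}

With $\zeta=1/(2y-1)\ge1$, differentiation yields
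\[
\chi''(y)=\frac{\zeta^3\,(3\zeta-1-4/\sigma)}{2(\zeta-1/\sigma)^{3/2}},
\]
which is positive since $\sigma>2$. So $\chi_i$ and $\chi_i^2$ are convex, and
\begin{equation}\label{eq:Phi}
\Phi''\ge8(\chi_1\chi_2)''-\frac{16\tau}\sigma .
\end{equation}

Next,
\[
(\log\chi)''(y)=\frac2{(2y-1)^2}-\frac1{y^2}-\frac2{(\sigma+1-2y)^2}.
\]
Using $2y_i-1\le y_i$ and \eqref{eq:sigma}, we obtain
\[
\bigl(\log(\chi_1\chi_2)\bigr)''\ge\frac1{2y_1^2}+\frac1{2y_2^2}\ge\frac1{y_1y_2}\qquad\text{and}\qquad\chi_1\chi_2\ge\frac{2y_1y_2}\sigma .
\]
Hence $(\chi_1\chi_2)''\ge\chi_1\chi_2\,(\log(\chi_1\chi_2))''\ge2/\sigma$. Now \eqref{eq:Phi} gives $\Phi''\ge16(1-\tau)/\sigma>0$.
\end{proof}

\end{document}
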